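# A sharp higher-order Stroock–Varopoulos inequality, with existence and finite speed of propagation for fractional thin-film equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<s<1$ we prove that $\int u^\beta(-\Delta)^{1+s}u\ge0$ for all $u\ge 0$ if and only if $\frac s{1+s}\le\beta\le\frac{1+s}s$. We apply this to $\partial_tu=\operatorname{div}(u^n\nabla(-\Delta)^su)$ on a smooth bounded domain in any dimension $d$. Entropy solutions exist for all nonnegative $H^s$ data when $0<n<2+\frac1s$. They have finite speed of propagation, with the optimal rate, when $1\le n<1+\frac1s+\frac1d$. Both ranges contain the hydraulic fracture model $n=3$, $s=\frac12$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain and $\Omega_T=\Omega\times(0,T)$. Let $A$ be $-\Delta$ with Neumann conditions and $H^r_N=D(A^{r/2})$. For $s\in(0,1)$ and $n>0$ we study
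$$\partial_tu=\operatorname{div}(u^n\nabla p),\qquad p=A^su,\qquad u^n\partial_\nu p=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0\ge0. \tag{1.1}$$
Throughout,
$$\sigma=2+2s,\qquad \beta_-=\frac s{1+s},\qquad \beta_+=1+\frac1s,\qquad M=\int_\Omega u_0>0 .$$
The entropies $G_\beta$ are defined by $G_\beta''(z)=z^{\beta-1-n}$ and $G_\beta(1)=G_\beta'(1)=0$. Note that $G_\beta(0)<\infty$ exactly when $n<\beta+1$.

### Known results

For $d=1$, existence is due to Imbert and Mellet [IM1] for $s=\frac12$, and to Tarhini [T] for general $s$. They assume $\int G_1(u_0)<\infty$, which excludes compactly supported data when $n\ge2$. For $s>\frac12$, Tarhini also constructs weaker solutions without this assumption. Imbert and Mellet leave open the case of compactly supported data for the physical exponent $n=3$, as well as $\alpha$-entropy estimates and finite speed of propagation. In [IM2] they construct self-similar solutions for $s=\frac12$ and $1\le n<4$. Segatti and Vázquez [SV] treat $n=1$ in $\mathbb R^d$. De Nitti and Taranets [DT] study propagation for $d=1$ and $1<n<2$.

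The strongest statements I know for (1.1) in several dimensions are those of De Nitti, Lisini, Segatti and Taranets [DLST] and of Segatti and Taranets [ST]. Both use the formulation
$$-\iint u\,\partial_t\phi-\int u_0\phi(0)=\iint u^np\,\Delta\phi+n\iint u^{n-1}p\,\nabla u\cdot\nabla\phi,\qquad p=A^su, \tag{1.2}$$
for $\phi\in C_c^\infty(\overline\Omega\times[0,T))$ with $\partial_\nu\phi=0$. Their ranges compare with ours as follows.

| | [DLST] | [ST] (only $d<\sigma$) | This paper (all $d$) |
|---|---|---|---|
| Existence in the form (1.2), finite entropy | $1\le n<1+\frac2{(d-2s)_+}$ | $\frac\sigma{2\sigma-d}<n<\frac32+\frac2{(d-2s)_+}$ | $\frac12\le n<1+\frac1s+\frac2{(d-2s)_+}$ |
| Entropy solutions for compactly supported data | as above, and $n<2$ | as above, and $n<3$ | $0<n<2+\frac1s$ |
| Finite speed of propagation | $1<n<\frac{2+s}{1+s}$, balls, $d<\sigma$ | $\frac\sigma{2\sigma-d}<n<2$, balls | $1\le n<1+\frac1s+\frac1d$, any $\Omega$ |

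### New results

Let $L=(-\Delta)^{1+s}$ on $\mathbb R^d$. Let $\mathcal P$ be the class of compactly supported functions $u\ge0$ all of whose positive powers are $C^\infty$. It contains the usual cut-off functions built from $e^{-1/x}$. It is stable under products and under multiplication by positive smooth functions.

**Theorem 1.** *If $\beta_-\le\beta\le\beta_+$ and $u\in\mathcal P$, then*
$$\int_{\mathbb R^d} u^\beta Lu\ \ge\ \frac{4\beta}{(\beta+1)^2}\left(1-(1+2s)^2\frac{(\beta-1)^2}{(\beta+1)^2}\right)\big\|L^{1/2}u^{\frac{\beta+1}2}\big\|_2^2\ \ge\ 0 .$$
*For every other $\beta>0$ there is $u\in\mathcal P$ with $\int u^\beta Lu<0$.*

**Definition.** A *weak solution* of (1.1) is a function $0\le u\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H^s)$ with the following property. There are $g\in L^2(\Omega\times(0,\infty))^d$, vanishing on $\{u=0\}$, and a measurable $p$ on $\{u>0\}$, such that for all $T>0$, $\phi\in C_c^\infty(\overline\Omega\times[0,T))$ and $\chi\in C_c^\infty(0,\infty)$:

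1. $u^{n/2}g\in L^1(\Omega_T)$ and $\iint u\,\partial_t\phi+\int u_0\phi(0)=\iint u^{n/2}g\cdot\nabla\phi$.
2. $\chi(u)\in L^2(0,T;H^1)$, $\chi(u)p\in L^2(\Omega_T)$, and $\iint\chi(u)p\,\phi=\iint A^{s/2}u\;A^{s/2}(\chi(u)\phi)$.
3. $\nabla(\chi(u)p)=p\nabla\chi(u)+\chi(u)u^{-n/2}g$ in $\mathcal D'(\Omega_T)$.

Conditions 2 and 3 say that $p=A^su$ and $g=u^{n/2}\nabla p$ on $\{u>0\}$.

**Theorem 2.** *Let $0\le u_0\in H^s(\Omega)$, and assume one of the following:*

*(a) $0<n<2+\frac1s$;*

*(b) $\int G_1(u_0)<\infty$ and $0<n<2+\frac1s+\frac{2\sigma}{(d-2s)_+}$.*

*Then (1.1) has a weak solution which conserves mass and satisfies, for all $t>0$ and all $\beta\in(\beta_-,\beta_+)$ with $\int G_\beta(u_0)<\infty$,*
$$\|A^{s/2}u(t)\|_2^2+2\iint_{\Omega_t}|g|^2\le\|A^{s/2}u_0\|_2^2, \tag{1.3}$$
$$\int G_\beta(u(t))+c\int_0^t\big\|u^{\frac{\beta+1}2}\big\|^2_{H^{1+s}_N}\le\int G_\beta(u_0)+CM^{\beta+1}t . \tag{1.4}$$
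*Here $c,C>0$ depend only on $\Omega,s,\beta$. In case (b) we also have*
$$\int G_1(u(t))+\int_0^t\|A^{(1+s)/2}u\|_2^2\le\int G_1(u_0),$$
*and (1.2) holds if $\frac12\le n<1+\frac1s+\frac2{(d-2s)_+}$.*

**Theorem 3.** *Let $1\le n<1+\frac1s+\frac1d$. Let $0\le u_0\in H^s(\Omega)$ be supported in a compact set $\Sigma\subset\Omega$, and let $u$ be the solution constructed in Theorem 2. The constants $c,C>0$ below depend only on $\Omega,s,n$ and $\operatorname{dist}(\Sigma,\partial\Omega)$.*

*(a) For $t\le cM^{-n}$,*
$$\operatorname{supp}u(t)\subset\big\{x:\operatorname{dist}(x,\Sigma)\le C(M^nt)^{\frac1{nd+\sigma}}\big\}.$$

*(b) This rate is optimal: for all $T>0$,*
$$\sup_{t\le T}|\{u(t)>0\}|\ge c\min\big\{1,(M^nT)^{\frac d{nd+\sigma}}\big\}.$$

*(c) Let $n>1$. There is $\kappa=\kappa(d,s,n)$, equal to $\sigma/n$ when $n>\frac{2+2s}{1+2s}$, with the following property. If $\int_{B_r(x)\cap\Omega}u_0\le Sr^{d+\kappa}$ for all $x\in\Omega\setminus\Sigma$ and $r>0$, then $\operatorname{supp}u(t)\subset\Sigma$ up to a time $T_0>0$. When $\kappa=\sigma/n$, one can take $T_0=cS^{-n}$.*

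The threshold $2+\frac1s$ equals the critical exponent $4$ of [IM2] when $s=\frac12$. It tends to the thin-film threshold $3$ as $s\to1$. Likewise $[\beta_-,\beta_+]$ tends to the classical $\alpha$-entropy range $[\frac12,2]$ of [BBD, BP, DGG].

**What is not proved.** I do not treat propagation for $n<1$, part of which is stated for balls in [ST]. For $d\ge2$, propagation remains open when $1+\frac1s+\frac1d\le n<2+\frac1s$. For $n\le\frac{2+2s}{1+2s}$, part (c) needs flatter data than the waiting-time statements for balls in [DLST, ST]. Uniqueness is unknown, so Theorem 3, like its predecessors, concerns the constructed solutions. No result of [DT, DLST, ST] is used.

**Origin of the methods.** Theorem 1 rests on a new pointwise inequality in the spirit of Córdoba and Córdoba [CC]. The use of local mass in propagation estimates follows [HS]. The descent through dyadic balls and the form of the condition in (c) follow [DF]. For $n=1$ we let the balls move with the far-field drift, as in [CV].

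### Standard tools

Let $k_t$ be the heat kernel of $\mathbb R^d$ and $k_t^\Omega$ the Neumann heat kernel. We use $H_N^r\subset H^r(\Omega)$, with equality for $r\le1$, and the following facts.

**(T1)** [D, Theorem 3.2.9] We have $0\le k^\Omega_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$ for $t\le1$, and $k_t^\Omega\le C$ for $t\ge1$.

**(T2)** (Stampacchia; De Giorgi–Nash–Moser.) Let $0<a_0\le a(x)\le a_1$, and let $f\in L^{d+1}(\Omega)$ have mean zero. The mean-zero Neumann solution of $\operatorname{div}(a\nabla z)=f$ satisfies $\|z\|_\infty\le C(\Omega)a_0^{-1}\|f\|_{d+1}$. It is Hölder continuous on $\overline\Omega$, with bounds depending only on $\Omega,a_0,a_1,\|f\|_{d+1}$.

**(T3)** (Gagliardo–Nirenberg; see [BM].) On a smooth bounded domain $\mathcal O$,
$$\|f\|^2_{W^{\sigma/4,4}}\le C\|f\|_\infty\|f\|_{H^{1+s}},\qquad \|f\|_{W^{1,\rho}}\le C\|f\|_{H^{1+s}}^{\vartheta}\|f\|_a^{1-\vartheta},$$
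where $\vartheta=\frac1{1+s}$, $a\ge 2$ and $\frac1\rho=\frac\vartheta2+\frac{1-\vartheta}a$. Moreover, for $a>0$,
$$\int|z|^{4+a\sigma/d}\le C\big([z]^4_{W^{\sigma/4,4}}+\|z\|_a^4\big)\|z\|_a^{a\sigma/d}.$$
The case $a<1$ follows from the case $a=1$ and Hölder's inequality.

For a given $\beta$, put
$$Q_{\mathcal O}(u)=\iint_{\mathcal O\times\mathcal O}\frac{\big|u(x)^{\frac{\beta+1}4}-u(y)^{\frac{\beta+1}4}\big|^4}{|x-y|^{d+\sigma}}\,dx\,dy .$$
The last inequality in (T3), with $z=u^{(\beta+1)/4}$, reads
$$\int_{\mathcal O} u^{\beta+1+q\sigma/d}\le C\big(Q_{\mathcal O}(u)+\|u\|_q^{\beta+1}\big)\|u\|_q^{q\sigma/d},\qquad 1\le q<\infty. \tag{1.5}$$

## 2. Proof of Theorem 1

Let
$$K(h)=\frac1{\Gamma(-1-s)}\int_0^\infty k_t(h)\,\frac{dt}{t^{2+s}}=c_*|h|^{-d-\sigma},\qquad c_*>0 .$$
For $F$ of class $C^4$ near $0$ and of at most quadratic growth, define
$$\Lambda[F]=\int_{\mathbb R^d}\Big(\frac{F(h)+F(-h)}2-F(0)-\frac12D^2F(0)h\cdot h\Big)K(h)\,dh .$$
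Since $2<\sigma<4$, we have $|\Lambda[F]|\le C\|F\|_{C^4(\mathbb R^d)}$. If $F=O(|h|^4)$ at $0$, then $\Lambda[F]=\int FK$.

The formula
$$\lambda^{1+s}=\frac1{\Gamma(-1-s)}\int_0^\infty(e^{-t\lambda}-1+t\lambda)\frac{dt}{t^{2+s}} \tag{2.1}$$
gives $\Lambda[e^{i\xi\cdot h}]=|\xi|^\sigma$. This identity and its $\xi$-gradient yield, for $f\in C_c^\infty$,
$$\Lambda[f(x+h)]=Lf(x),\qquad \Lambda[h\,f(x+h)]=-\sigma\nabla(-\Delta)^sf(x). \tag{2.2}$$

For $0<m<2$ and $|e|=1$ we also have the classical formula
$$\Lambda[(1+e\cdot h)_+^m]=c(m):=\frac1\pi\Gamma(1+m)\Gamma(\sigma-m)\sin\pi(1+s-m). \tag{2.3}$$
To check it, integrate out the directions orthogonal to $e$, which reduces to $d=1$. There $c_*^{-1}=2\Gamma(-\sigma)\cos\frac{\pi\sigma}2$. By analytic continuation of Euler's Beta integrals, the left side equals $c_*\big(B(-\sigma,\sigma-m)+B(-\sigma,1+m)\big)$. The reflection formula gives (2.3), with $\sigma=3$ following by continuity. In particular $c(1+s)=0$, and $c(m)<0$ for $0<m<s$.

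**Step 1: the endpoint.** Let $v\in\mathcal P$, fix $x$ with $v(x)>0$, and put $\ell(h)=v(x)+\nabla v(x)\cdot h$. By Young's inequality,
$$Y(h):=s\,v(x+h)^{1+s}-(1+s)\,\ell(h)\,v(x+h)^s+\ell(h)_+^{1+s}\ge0 .$$
Near $h=0$ we have $Y=O(|v(x+h)-\ell(h)|^2)=O(|h|^4)$. Hence $\Lambda[Y]\ge0$. By scaling and $c(1+s)=0$, we have $\Lambda[\ell_+^{1+s}]=0$. So (2.2) gives
$$s\,Lv^{1+s}-(1+s)\,v\,Lv^s+(1+s)\sigma\,\nabla v\cdot\nabla(-\Delta)^sv^s\ge0\qquad\text{on }\{v>0\}.$$
Multiply by $v^s$ and integrate. The three terms give $s$, $-(1+s)$ and $\sigma$ times $\int v^{1+s}Lv^s$. These coefficients add up to $1+2s$, so
$$\int v^{1+s}Lv^s\ge0. \tag{2.4}$$

**Step 2: intermediate exponents.** For $|\tau|<1$ and $a,b\ge0$, set
$$\mathcal R_\tau(a,b)=\frac{(a^{1+\tau}-b^{1+\tau})(a^{1-\tau}-b^{1-\tau})}{1-\tau^2}-(a-b)^2=\int_b^a\!\!\int_b^a\Big(\cosh\big(\tau\log\tfrac yz\big)-1\Big)dy\,dz .$$
Let $\tau_*=\frac1{1+2s}$ and $\mathcal R_*=\mathcal R_{\tau_*}$. Since $(\cosh x-1)/x^2$ increases with $|x|$,
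$$0\le\mathcal R_\tau\le(\tau/\tau_*)^2\,\mathcal R_*\qquad\text{for }|\tau|\le\tau_*. \tag{2.5}$$
The ratio $\mathcal R_*(a,b)/(\sqrt a-\sqrt b)^4$ extends to a positive, continuous, $0$-homogeneous function on $[0,\infty)^2\setminus\{0\}$.

By (2.2), for $f_1,f_2\in C_c^\infty$,
$$\Lambda\Big[\int(f_1(x+h)-f_1(x))(f_2(x+h)-f_2(x))\,dx\Big]=-2\int f_1Lf_2 .$$
Hence, for $w\in\mathcal P$,
$$\frac1{1-\tau^2}\int w^{1+\tau}Lw^{1-\tau}=\|L^{1/2}w\|_2^2-\frac12\iint\mathcal R_\tau(w(x),w(y))K(x-y). \tag{2.6}$$
For $\tau=\tau_*$ the left side is nonnegative, by (2.4) with $v=w^{2/(1+2s)}$. Therefore
$$\frac12\iint\mathcal R_*(w(x),w(y))K(x-y)\le\|L^{1/2}w\|_2^2. \tag{2.7}$$

Now take $w=u^{(\beta+1)/2}$ and $\tau=\frac{\beta-1}{\beta+1}$. Then $w^{1+\tau}=u^\beta$ and $w^{1-\tau}=u$, and $|\tau|\le\tau_*$ is equivalent to $\beta_-\le\beta\le\beta_+$. The inequality of Theorem 1 follows from (2.5)–(2.7). Using (2.7) once more,
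$$\int u^\beta Lu\ge c\,Q_{\mathbb R^d}(u)\qquad\text{for }\beta_-<\beta<\beta_+,\ u\in\mathcal P. \tag{2.8}$$

The class $\mathcal P$ is dense in the nonnegative cone of $H^{1+s}(\mathbb R^d)$. Indeed, $0\le f\in C_c^\infty$ is the limit of $(f+\varepsilon)\xi$, where $\xi\in\mathcal P$ equals $1$ on $\operatorname{supp}f$. By Fatou's lemma, (2.7) therefore holds for all $0\le w\in H^{1+s}(\mathbb R^d)$.

**Step 3: sharpness.** Replacing $u$ by $u^{1/\beta}$ exchanges $\beta$ and $1/\beta$, so we may assume $\beta>\beta_+$. Then $m=\frac{1+2s}{1+\beta}<s$.

Let $d=1$. Choose $\eta$ increasing from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$, with all positive powers of $\eta$ and $1-\eta$ smooth. For $N\ge 2$ put
$$u_N=x_+^m\,\eta(x)\big(1-\eta(x/N)\big)=x_+^m-x_+^m(1-\eta(x))-x_+^m\eta(x/N).$$
Applying $\Lambda$ to each term gives, for $1\le x\le2N$,
$$Lu_N=c(m)x^{m-\sigma}+O(x^{-1-\sigma})+O(N^{m-\sigma}).$$
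Since $m\beta+m-\sigma=-1$, we get $\int u_N^\beta Lu_N=c(m)\log N+O(1)$. This is negative for large $N$.

For $d>1$ take $u=u_N(x_1)\psi(\varepsilon x')$ with $0\ne\psi\in\mathcal P(\mathbb R^{d-1})$. By Plancherel's theorem, $\varepsilon^{d-1}\int u^\beta Lu\to\int\psi^{1+\beta}\int u_N^\beta Lu_N<0$ as $\varepsilon\to0$. ∎

## 3. The inequality on a bounded domain

Let $K_\Omega(x,y)=\frac1{\Gamma(-1-s)}\int_0^\infty k_t^\Omega(x,y)\,t^{-2-s}dt$. By (T1), $0\le K_\Omega\le C|x-y|^{-d-\sigma}$. For $y$ near $\partial\Omega$, let $y^*$ be its reflection through the nearest boundary point.

**Lemma 3.1.** *For $y$ in a fixed collar of $\partial\Omega$,*
$$|K_\Omega(x,y)-K(x-y)-K(x-y^*)|\le C|x-y|^{1-d-\sigma}.$$
*For $y$ in a compact subset of $\Omega$, the same bound holds without the term $K(x-y^*)$, with $C$ depending on that subset.*

*Proof.* Choose coordinates in which the nearest boundary point is $0$ and $y=\rho e_d=-y^*$. Let $q_t(x)=k_t(x-y)+k_t(x+y)$.

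For $z\in\partial\Omega$ we have $|z_d|\le C|z|^2$ and $|\nu(z)+e_d|\le C|z|$. If the collar is thin, also $|z\pm y|^2\ge\frac12|z|^2+\rho^2$. Direct differentiation gives
$$|\partial_dq_t(z)|\le C\frac{|z_d|}t\Big(1+\frac{\rho^2}t\Big)q_t(z),\qquad|\nabla q_t(z)|\le C\,\frac{|z|+\rho}t\,q_t(z).$$
Hence $|\partial_\nu q_t(z)|\le Ct^{-d/2}e^{-c|z-y|^2/t}$ on $\partial\Omega$. For $y$ in a compact subset, this bound holds with $q_t=k_t(\cdot-y)$.

In both cases $q_t$ solves the heat equation in $\Omega$ with initial datum $\delta_y$. By Duhamel's formula and (T1), for $t\le1$,
$$|k_t^\Omega(x,y)-q_t(x)|\le\int_0^t\!\!\int_{\partial\Omega}k^\Omega_{t-r}(x,z)|\partial_\nu q_r(z)|\,dS\,dr\le Ct^{\frac{1-d}2}e^{-c|x-y|^2/t}\int_0^t\frac{dr}{\sqrt{r(t-r)}} .$$
The last integral equals $\pi$. Now integrate against $t^{-2-s}$. The times $t\geq 1$ contribute $O(1)$. ∎

The next lemma shows that the sharp constant in (2.7) survives on $\Omega$. No convexity is needed.

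**Lemma 3.2.** *For every $\eta>0$ and all $0\le w\in H_N^{1+s}$,*
$$\frac12\iint_{\Omega\times\Omega}\mathcal R_*(w(x),w(y))K_\Omega(x,y)\le(1+\eta)\|A^{\frac{1+s}2}w\|_2^2+C_\eta\|w\|_2^2. \tag{3.1}$$
*Moreover, if $w=u^{(\beta+1)/2}$, then*
$$Q_\Omega(u)+\int_{\{w>0\}}w^{-2s}|\nabla w|^\sigma\le C\|w\|^2_{H_N^{1+s}}. \tag{3.2}$$

*Proof.* It suffices to prove (3.1) with $1+C\eta$ in place of $1+\eta$, for small $\eta$.

*Charts.* Cover $\partial\Omega$ by finitely many normal charts $\Phi_j(z',z_d)=\psi_j(z')-z_d\,\nu(\psi_j(z'))$, $j\ge1$. Take them on balls so small that $D\Phi_j$ is within $\eta$ of a fixed orthogonal matrix. In these charts $y\mapsto y^*$ becomes $z_d\mapsto-z_d$.

Choose $\chi_j\ge0$, $j\ge0$, with $\sum\chi_j^2=1$ on $\overline\Omega$, $\sqrt{\chi_j}$ smooth, and $\partial_\nu\chi_j=0$. Here $\chi_0$ has compact support in $\Omega$, and $\chi_j$ is supported in the $j$-th chart for $j\ge1$. Such functions are obtained by normalising squares of cut-offs that are even in $z_d$. Define
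$$E_0f=\chi_0f,\qquad E_jf(z)=2^{-1/2}(\chi_jf)(\Phi_j(z',|z_d|)),\qquad E=(E_j)_{j\ge0}.$$

*Bounds for $E$.* Clearly $\|Ef\|_2\le(1+C\eta)\|f\|_2$.

If $f\in H^2_N$, then $\chi_jf\in H^2_N$, so $E_jf\in H^2(\mathbb R^d)$. In a chart the Laplacian becomes $\Delta+O(\eta)D^2+O(1)\nabla$, and $\|D^2F\|_2=\|\Delta F\|_2$ on $\mathbb R^d$. Also $A(\chi_jf)=\chi_jAf$ up to terms of lower order. Absorbing those terms, we get for a large constant $\lambda_\eta$
$$\|(1-\Delta)Ef\|_2\le(1+C\eta)\|(A+\lambda_\eta)f\|_2 .$$
Interpolation between domains of powers of positive self-adjoint operators does not increase the bound (the Heinz–Kato inequality). Hence
$$\sum_j\|L^{1/2}E_jw\|_2^2\le(1+C\eta)\|A^{\frac{1+s}2}w\|_2^2+C_\eta\|w\|_2^2. \tag{3.3}$$

*Localisation.* For $a,b,b'\ge0$,
$$\mathcal R_*(a,b)\le(1+\eta)\mathcal R_*(a,b')+C_\eta(\sqrt b-\sqrt{b'})^4 .$$
If $|\sqrt b-\sqrt{b'}|$ is at most a small multiple of $|\sqrt a-\sqrt b|$, this follows from the continuity of the ratio noted after (2.5). Otherwise the last term dominates the left side.

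Put $f_j=\chi_jw$. By homogeneity,
$$\mathcal R_*(w(x),w(y))=\sum_j\mathcal R_*\big(\chi_j(x)w(x),\chi_j(x)w(y)\big)\le(1+\eta)\sum_j\mathcal R_*(f_j(x),f_j(y))+C_\eta|x-y|^4w(y)^2 .$$
Integrated against $K_\Omega$, the last term gives at most $C_\eta\|w\|_2^2$, because $\sigma<4$. So do the pairs with $|x-y|\ge\delta_\eta$, for any fixed $\delta_\eta>0$.

Take $\delta_\eta$ small. For $j\ge1$, the remaining pairs that contribute to the $j$-th term have the form $x=\Phi_j(z)$, $y=\Phi_j(\tilde z)$. For them Lemma 3.1 gives
$$K_\Omega(x,y)\le(1+C\eta)\big(K(z-\tilde z)+K(z-(\tilde z',-\tilde z_d))\big).$$
Unfolding the reflection, their contribution is at most
$$(1+C\eta)\iint_{\mathbb R^d\times\mathbb R^d}\mathcal R_*(E_jw(z),E_jw(\tilde z))K(z-\tilde z).$$
The same bound holds for $j=0$, by the interior part of Lemma 3.1. Now (2.7) and (3.3) give (3.1).

*Proof of (3.2).* By Lemma 3.1, $K_\Omega(x,y)\ge\frac12K(x-y)$ for small $|x-y|$. So (3.1) bounds $Q_\Omega(u)$.

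For $0\le F\in H^{1+s}(\mathbb R^d)$, scaling in $h$ and Plancherel's theorem give
$$c\int_{\{F>0\}}\frac{|\nabla F|^\sigma}{F^{2s}}\le\iint(F(x)+h\cdot\nabla F(x))_-^2K(h)\le\iint|F(x+h)-F(x)-h\cdot\nabla F(x)|^2K(h)=C\|L^{1/2}F\|_2^2 .$$
Apply this to $F=E_jw$, and use $\nabla w=\sum\chi_j\nabla f_j$ and $w\ge f_j$. ∎

Let $\mathcal X$ be the set of $u\in H_N^{1+2s}$ that are bounded above and below by positive constants.

**Proposition 3.3.** *Let $\beta_-<\beta<\beta_+$, $u\in\mathcal X$ and $w=u^{(\beta+1)/2}$. Then*
$$\int_\Omega\nabla u^\beta\cdot\nabla A^su\ge c\|w\|^2_{H_N^{1+s}}-C\|u\|_1^{\beta+1},$$
*where $c,C>0$ depend only on $\Omega,s,\beta$.*

*Proof.* Replacing $u$ by $e^{-tA}u$ and letting $t\to0$, we may assume that $u$ is smooth and $\partial_\nu u=0$. Then all powers of $u$ lie in $H^2_N$. By (2.1), for $f_1,f_2\in H_N^2$,
$$\langle A^{\frac{1+s}2}f_1,A^{\frac{1+s}2}f_2\rangle=\frac1{\Gamma(-1-s)}\int_0^\infty\Big(t\!\int\nabla f_1\cdot\nabla f_2-\frac12\iint k_t^\Omega(x,y)\prod_{i=1}^2(f_i(x)-f_i(y))\Big)\frac{dt}{t^{2+s}} .$$
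Let $\tau=\frac{\beta-1}{\beta+1}$. Since $\nabla w^{1+\tau}\cdot\nabla w^{1-\tau}=(1-\tau^2)|\nabla w|^2$, we obtain
$$\frac1{1-\tau^2}\int\nabla u^\beta\cdot\nabla A^su=\|A^{\frac{1+s}2}w\|_2^2-\frac12\iint\mathcal R_\tau(w(x),w(y))K_\Omega(x,y). \tag{3.4}$$
Use (2.5) and (3.1), with $\eta$ such that $(1+\eta)\tau^2<\tau_*^2$. Finally, the Sobolev, Hölder and Young inequalities give $\|w\|_2^2\le\eta'\|w\|^2_{H_N^{1+s}}+C_{\eta'}\|u\|_1^{\beta+1}$ for any $\eta'>0$. ∎

*Remark.* The entropy estimate stated in [ST], for certain $\beta<2$, has the coefficient $4/(\beta+1)^2$. That corresponds to treating the double integral in (3.4) as $O(\|w\|_2^2)$. For $\beta\ne1$ this integral is positive and scales like the main term. This is why the sharp constant in (2.7) is needed.

**Lemma 3.4.** *Let $\beta\ge1$ and $\gamma=\frac{\beta+1}2$. Let $0\le u\in H_N^{2s}$ with $w=u^\gamma\in H_N^{1+s}$. If $\frac{2s}{1+s}<\vartheta\le1$, $a\ge2$ and $\frac1\rho=\frac\vartheta2+\frac{1-\vartheta}a$, then*
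$$\|u^{\gamma-1}A^su\|_\rho\le C\|w\|_{H_N^{1+s}}^\vartheta\|w\|_a^{1-\vartheta}.$$

*Proof.* Since $\gamma\geq1$, homogeneity gives $|y^\gamma-z^\gamma-\gamma z^{\gamma-1}(y-z)|\le C(y^{\gamma/2}-z^{\gamma/2})^2$ for $y,z\ge0$. Hence $P_t=u^{\gamma-1}(1-e^{-tA})u$ satisfies
$$|P_t|\le|(1-e^{-tA})w|+CD_t,\qquad D_t(x)=\int k_t^\Omega(x,y)\big(\sqrt{w(x)}-\sqrt{w(y)}\big)^2dy .$$
As $D_t\le w+e^{-tA}w$, we have $\|P_t\|_a\le C\|w\|_a$ and $\|P_t\|_2\le C\|w\|_2$.

For $t\le1$, (T1) gives $k_t^\Omega\le Ct^{1+s}|x-y|^{-d-\sigma}$. So $\|D_t\|_2^2\le Ct^{1+s}Q_\Omega(u)$ by Jensen's inequality. With (3.2) and the spectral theorem,
$$\|P_t\|_2\le C\min(t,1)^{\frac{1+s}2}\|w\|_{H^{1+s}_N}.$$
Interpolate between $L^2$ and $L^a$, and use $u^{\gamma-1}A^su=|\Gamma(-s)|^{-1}\int_0^\infty P_t\,t^{-1-s}dt$. The integral converges because $\vartheta(1+s)/2>s$. ∎

## 4. Proof of Theorem 2

### The scheme

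We discretise in time, as in [IM1]. We keep the exact mobility and enforce positivity by a singular potential. For $0<\varepsilon<\frac12$ let
$$\omega(z)=\varepsilon\big(z+\log(z-\varepsilon)\big),\qquad z>\varepsilon .$$
This is a bijection onto $\mathbb R$ with $\omega'\ge\varepsilon$. It has a convex primitive $W$ with $0\le W\le C\varepsilon(1+z^2)$.

**Lemma 4.1.** *Let $v\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}v>\varepsilon$. There is $u\in\mathcal X$ with $\operatorname{ess\,inf}u>\varepsilon$ such that $\mu=A^su+\omega(u)\in H^1$ satisfies*
$$\int(u-v)\phi=-\varepsilon\int u^n\nabla\mu\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega). \tag{4.1}$$

*Proof.* Let $f\in C(\overline\Omega)$, and write $\bar v$ for the mean of $v$. Modify $\omega$ by continuing it affinely outside the compact interval $J=\{|\omega-\omega(\bar v)|\le2\|f\|_\infty+1\}$, and modify $W$ accordingly.

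Minimise $\frac12\|A^{s/2}u\|_2^2+\int(W(u)-fu)$ over $u\in H^s$ with mean $\bar v$. The minimiser solves $A^su+\omega(u)=f+c$ for some constant $c$. Since $A^s$ generates a Markov semigroup, testing with $(u-k)_\pm$ gives
$$\min f+c\le\omega(u)\le\max f+c .$$
The value $\omega(\bar v)$ lies in the same interval, because $u$ has mean $\bar v$. So $u$ takes values in $J$ and solves the unmodified equation. As $\omega'\ge\varepsilon$, the map $f\mapsto u$ is Lipschitz into $L^2$, and $\|u\|_\infty\le\bar v+2\|f\|_\infty/\varepsilon$.

Let $\mathcal Tf$ be the mean-zero Neumann solution of $\varepsilon\operatorname{div}(u^n\nabla z)=u-v$. By (T2), $\mathcal T$ is compact and continuous on $C(\overline\Omega)$. Since $\|u\|_1=\|v\|_1$,
$$\|\mathcal Tf\|_\infty\le C_\varepsilon\|u-v\|_{d+1}\le C_{\varepsilon,v}(1+\|f\|_\infty)^{d/(d+1)} .$$
So $\mathcal T$ maps a large ball into itself, and Schauder's theorem gives a fixed point $f$. Then $\mu=f+c\in H^1$ satisfies (4.1).

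If $u\in H^r$ with $r\le1$, then $A^su=\mu-\omega(u)\in H^r$, so $u\in H_N^{r+2s}$. Iterating gives $u\in H_N^{1+2s}$. ∎

Let $u^0=\min(\max(u_0,2\varepsilon),1/\varepsilon)$. Then $\|A^{s/2}u^0\|_2\le\|A^{s/2}u_0\|_2$, $G_\beta(u^0)\le G_\beta(u_0)$, and $M_\varepsilon:=\int u^0\to M$.

Obtain $u^k,\mu^k$ from $v=u^{k-1}$ by Lemma 4.1. Set $u_\varepsilon=u^k$ and $\mu_\varepsilon=\mu^k$ for $t\in((k-1)\varepsilon,k\varepsilon]$, and $u_\varepsilon=u^0$ for $t\le0$. Put $g_\varepsilon=u_\varepsilon^{n/2}\nabla\mu_\varepsilon$.

### Estimates

Testing (4.1) with $1$ shows that mass is conserved. Testing with $\mu^k$ and using convexity gives
$$\|A^{s/2}u_\varepsilon(t)\|_2^2+2\iint_{\Omega_t}|g_\varepsilon|^2\le\|A^{s/2}u_0\|_2^2+O(\varepsilon). \tag{4.2}$$
Next test with $G_\beta'(u^k)$. Since $\omega'>0$,
$$\int u^n\nabla\mu\cdot\nabla G_\beta'(u)\ge\frac1\beta\int\nabla u^\beta\cdot\nabla A^su .$$
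By convexity and Proposition 3.3, for every $\beta\in(\beta_-,\beta_+)$,
$$\int G_\beta(u_\varepsilon(t))+c\int_0^t\big\|u_\varepsilon^{\frac{\beta+1}2}\big\|^2_{H_N^{1+s}}\le\int G_\beta(u^0)+CM_\varepsilon^{\beta+1}(t+\varepsilon). \tag{4.3}$$
For $\beta=1$ the same test gives directly $\int G_1(u_\varepsilon(t))+\int_0^t\|A^{(1+s)/2}u_\varepsilon\|_2^2\le\int G_1(u_0)$.

### The limit

There are $\beta\in[1,\beta_+)$ and $q\in[2,\infty)$ such that
$$\int G_\beta(u_0)<\infty,\qquad H^s\subset L^q,\qquad n<r:=\beta+1+q\sigma/d .$$
They are chosen as follows.

- If $n<2$, take $\beta=1$.
- If $2\le n<2+\frac1s$, take $n-1<\beta<\min(n,\beta_+)$. Then $G_\beta(z)\le C(1+z)$.
- In the rest of case (b), take $\beta$ close to $\beta_+$. Take $q=\frac{2d}{d-2s}$ if $d>2s$, and $q$ large otherwise. Here we use $G_\beta(z)\le G_1(z)+z^2$, valid for $1\le\beta\le n$.

Let $\gamma=\frac{\beta+1}2$ and $w_\varepsilon=u_\varepsilon^\gamma$. By (4.2), (4.3), (3.2) and (1.5), $u_\varepsilon$ is bounded in $L^r(\Omega_T)$. Hence $u_\varepsilon^{n/2}g_\varepsilon$ is bounded in $L^\rho(\Omega_T)$ for some $\rho>1$, and
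$$\|u_\varepsilon(t)-u_\varepsilon(t')\|_{C^1(\overline\Omega)^*}\le C_T(|t-t'|+\varepsilon)^{1-1/\rho}.$$
The embedding $H^s\subset L^2$ is compact. So the Arzelà–Ascoli argument gives a sequence $\varepsilon\to0$, **fixed from now on**, and $u\in C([0,\infty);L^2)$ with $u(0)=u_0$, such that
$$\sup_{0\le t\le T}\|u_\varepsilon(t)-u(t)\|_2\to0\qquad\text{for every }T. \tag{4.4}$$
We may also assume that $g_\varepsilon\rightharpoonup g$ and $u_\varepsilon^{\gamma-1}A^su_\varepsilon\rightharpoonup P$ in $L^2(\Omega_T)$. The second bound comes from Lemma 3.4 with $\vartheta=1$. Put $p=u^{1-\gamma}P$ on $\{u>0\}$.

Since $r>\max(n,\beta+1)$, we have $u_\varepsilon^{n/2}\to u^{n/2}$ and $w_\varepsilon\to w=u^\gamma$ in $L^2(\Omega_T)$. The first convergence gives condition 1 of the definition.

The second convergence and (4.3) give $w_\varepsilon\to w$ in $L^2(0,T;H^1)$. Hence $\chi(u_\varepsilon)\to\chi(u)$ in that space for every $\chi\in C_c^\infty(0,\infty)$. Also $\chi(u_\varepsilon)\omega(u_\varepsilon)=O(\varepsilon)$. So both $\chi(u_\varepsilon)A^su_\varepsilon$ and $\chi(u_\varepsilon)\mu_\varepsilon$ converge weakly to $\chi(u)p$ in $L^2(\Omega_T)$. Condition 2 follows.

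For condition 3, choose $\tilde\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}\chi$, and pass to the limit in
$$\nabla(\chi(u_\varepsilon)\mu_\varepsilon)=\tilde\chi(u_\varepsilon)\mu_\varepsilon\,\nabla\chi(u_\varepsilon)+\chi(u_\varepsilon)u_\varepsilon^{-n/2}\,g_\varepsilon .$$
Each term on the right is the product of a weakly and a strongly convergent sequence in $L^2$.

Finally replace $g$ by $g1_{\{u>0\}}$. The energy and entropy inequalities follow by lower semicontinuity.

### The formulation (1.2)

In case (b), $u\in L^2(0,T;H_N^{1+s})$, and condition 2 gives $p=A^su$. It suffices to show that $u^np$ and $u^{n-1}p\nabla u$ belong to $L^1(\Omega_T)$, where the latter is taken to be $0$ on $\{u=0\}$.

Indeed, we can then take $\chi_j\to z^n$ in condition 3, with $|\chi_j|+z|\chi_j'|\le Cz^n$. This gives
$$\nabla(u^np)=nu^{n-1}p\nabla u+u^{n/2}g\in L^1(\Omega_T).$$
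Inserting this in condition 1 and integrating by parts gives (1.2).

*Case $\frac12\le n<1$.* Here $G_s(u_0)\in L^1$. By (1.4) and (3.2) with $\beta=s$, we get $u^{-1/2}\nabla u\in L^\sigma(\Omega_T)$. So $u^{n-1}|\nabla u|\le(1+u^{-1/2})|\nabla u|$ lies in $L^2$. So do $u^n$ and $p$.

*Case $1\le n<\beta_++\frac2{(d-2s)_+}$.* Choose $\beta\in[1,\beta_+)$ and $q$ with $H^s\subset L^q$ and $0\le n-\beta<q/d$. Define $\gamma,r,w$ as above and put $a=r/\gamma$. Then $w\in L^2(0,T;H_N^{1+s})\cap L^a(\Omega_T)$, and
$$|u^np|+|u^{n-1}p\nabla u|\le u^{n-\beta}\,|u^{\gamma-1}p|\,(w+|\nabla w|).$$
Write $\frac1{\rho(\vartheta)}=\frac\vartheta2+\frac{1-\vartheta}a$. The first factor lies in $L^{r/(n-\beta)}(\Omega_T)$. By Lemma 3.4, the second lies in $L^{\rho(\vartheta)}(\Omega_T)$ for every $\vartheta\in(\frac{2s}{1+s},1]$. By (T3), the third lies in $L^{\rho(1/(1+s))}(\Omega_T)$. As $\vartheta\downarrow\frac{2s}{1+s}$, the sum of the reciprocal exponents tends to
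$$\frac{n-\beta}r+1-\frac1\sigma+\frac{\beta+1}{\sigma r}=1-\frac{q/d-(n-\beta)}r<1 .$$
Hölder's inequality completes the proof of Theorem 2. ∎

## 5. Local estimates

From now on $1\le n<\beta_++\frac1d$. Fix $\beta\in(\beta_-,\beta_+)$ with
$$\max\{n/2,\ n-1/d\}<\beta<n .$$
Any $\beta$ slightly below $\min(n,\beta_+)$ will do. Put
$$\alpha=\beta-n\in(-1,0),\qquad\Theta=\beta+\frac\sigma d>n,\qquad\theta_0=\frac{n-1}\Theta .$$
By (1.5) with $q=1$ and Hölder's inequality, if $\int_{B_1}u\le2$ then
$$\int_{B_1}u^r\le C(1+Q_{B_1}(u))^{(r-1)_+/\Theta}\qquad\text{for }0<r\le1+\Theta. \tag{5.1}$$
Fix $\xi\in\mathcal P$ with $0\le\xi\le1$, $\xi=1$ on $B_{3/4}$ and $\operatorname{supp}\xi\subset B_1$.

**Lemma 5.1.** *There is $\theta\in(0,1)$ with the following property. Let $\zeta\in\mathcal P$ be supported in $B_{1/2}$, and let $\phi=\zeta^{\beta+1}$. Let $u\in H^{1+2s}(B_1)$ be bounded above and below by positive constants, with $\int_{B_1}u\le2$. Put $U=\xi u$ and $Q=Q_{B_1}(u)$. Then*
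$$\Big|\int u^m\nabla\phi\cdot\nabla(-\Delta)^sU\Big|\le C_\zeta(1+Q)^\theta\qquad\text{for }m\in\{\beta,n\}, \tag{5.2}$$
$$\int\phi\,\nabla u^\beta\cdot\nabla(-\Delta)^sU\ge c\,Q_{\mathbb R^d}(\zeta u)-C_\zeta(1+Q)^\theta. \tag{5.3}$$

*Proof.* By dilation and mollification we may assume that $u$ is smooth, so that $U\in\mathcal P$. The quantity $Q$ converges under this approximation, by the first inequality in (T3).

Let $j\in C_c^\infty(B_2\times B_2)$ satisfy $j(x,x)=0$. We claim that, for $m\in\{\beta,n\}$,
$$\mathcal B:=\int U^m(x)\,\Lambda\big[j(x,x+h)U(x+h)\big]\,dx\qquad\text{satisfies}\qquad|\mathcal B|\le C_j(1+Q)^\theta. \tag{5.4}$$

*The claim implies the lemma.* By (2.2), the choice $j=-\sigma^{-1}\nabla\phi(x)\cdot(y-x)$ gives (5.2). Here and below, $j$ is multiplied by a cut-off in $y$ equal to $1$ on $B_1$.

The left side of (5.3) equals
$$\int\phi\,U^\beta LU-\int U^\beta\nabla\phi\cdot\nabla(-\Delta)^sU .$$
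Moreover $\int\phi\,U^\beta LU=\int(\zeta U)^\beta L(\zeta U)+\mathcal B$ with $m=\beta$ and $j=\zeta(x)^\beta(\zeta(x)-\zeta(y))$. So (5.3) follows from (2.8), (5.2) and (5.4).

*Proof of the claim.* Write $y=x+h$, $a=U(x)$, $b=U(y)$, and $\rho=\frac{|a-b|}{a+b}\in[0,1]$, with $\rho=0$ if $a=b=0$. For each $\gamma>0$, the quantity $\rho(a+b)^\gamma$ is comparable to $|a^\gamma-b^\gamma|$.

Let $j_\pm=\frac12(j(x,y)\pm j(y,x))$. Then $|j_-|\le C|h|$. Since $j_+$ is symmetric and vanishes on the diagonal, $|j_+|\le C|h|^2$. The functional $\Lambda$ only sees even parts, so $2\mathcal B=\Lambda[F]$ with
$$F(h)=\int\big[j_+(a^mb+ab^m)+j_-(a^mb-ab^m)\big]dx .$$
Taylor expansion in $\rho$ gives
$$a^mb+ab^m=a^{m+1}+b^{m+1}+O\big(\rho^2(a+b)^{m+1}\big),$$
$$a^mb-ab^m=\tfrac{m-1}{m+1}(a^{m+1}-b^{m+1})+O\big(\rho^3(a+b)^{m+1}\big).$$
Split $F=F_0+F_1$ into the main terms and the remainders.

With $\tilde j=j_++\frac{m-1}{m+1}j_-$, a change of variables gives
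$$F_0(h)=\int U^{m+1}(x)\big[\tilde j(x,x+h)+\tilde j(x,x-h)\big]dx .$$
Hence $|\Lambda[F_0]|\le C\|F_0\|_{C^4}\le C\int U^{m+1}$.

The function $F_1$ is smooth. Its integrand is supported where $x,y\in B_2$, and is bounded by
$$C(|h|^2\rho^2+|h|\rho^3)(a+b)^{m+1}\le C(|h|^4+|h|\rho^3)(a+b)^{m+1}.$$
All powers of $U$ are Lipschitz, so $F_1=O(|h|^4)$ and $\Lambda[F_1]=\int F_1K$. Therefore
$$|\mathcal B|\le C\int U^{m+1}+C\iint_{B_2\times B_2}\rho^3(a+b)^{m+1}|x-y|^{1-d-\sigma}.$$

Since $n-\beta<1/d$, we can fix $q\in(\sigma,4)$ with $q(n-\beta)<\sigma/d$. Then $r=\beta+1+q(m-\beta)<1+\Theta$. Using $\rho^3\le\rho^{4(1-1/q)}$ and Hölder's inequality, the double integral is at most
$$\Big(\iint\frac{\rho^4(a+b)^{\beta+1}}{|x-y|^{d+\sigma}}\Big)^{1-\frac1q}\Big(\iint_{B_2\times B_2}\frac{(a+b)^r}{|x-y|^{d+\sigma-q}}\Big)^{\frac1q}\le C\,Q_{\mathbb R^d}(U)^{1-\frac1q}\Big(\int U^r\Big)^{\frac1q}.$$
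Finally, $Q_{\mathbb R^d}(U)\le C(Q+\int_{B_1}u^{\beta+1})\le C(1+Q)$. Both $r$ and $m+1$ are smaller than $1+\Theta$, so (5.1) gives (5.4) with some $\theta<1$. ∎

**The far field.** Fix $\delta>0$. From now on constants may depend on $\Omega,s,n,\delta$. Let $B_r(X)\subset\Omega$ be at distance at least $\delta$ from $\partial\Omega$, and put $\xi_{r,X}=\xi(\frac{\cdot-X}r)$. For $f\in L^2(\Omega)$, define on $B_{r/2}(X)$
$$\pi_{r,X}[f]=A^sf-(-\Delta)^s(\xi_{r,X}f).$$
Then
$$\pi_{r,X}[f](x)=Zf(x)-c_{d,s}\int_\Omega\frac{(1-\xi_{r,X}(y))f(y)}{|x-y|^{d+2s}}\,dy,\qquad|\nabla^iZf(x)|\le C_i\|f\|_1, \tag{5.5}$$
where $Zf=A^sf-(-\Delta)^s(f1_\Omega)$ does not depend on the ball.

To see the bound, write $Zf=\Gamma(-s)^{-1}\int_0^\infty z_t\,t^{-1-s}dt$ with $z_t=e^{-tA}f-k_t*(f1_\Omega)$. Extended by zero to $t<0$, $z$ solves the heat equation in $\Omega\times\mathbb R$, and $\|z_t\|_{L^1(\Omega)}\le2\|f\|_1$. Interior estimates give $|\nabla^iz_t(x)|\le C_i\min(t,1)\|f\|_1$, as required.

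## 6. Proof of Theorem 3

Let $\mathcal H(z)=\frac{z^{1+\alpha}}{\alpha(1+\alpha)}$. This function is convex and nonpositive, and it differs from $G_\beta$ by an affine function. So (4.3), (3.2) and conservation of mass give
$$\limsup_{\varepsilon\to0}\int_0^T\Big(Q_\Omega(u_\varepsilon)+\big\|u_\varepsilon^{\frac{\beta+1}2}\big\|^2_{H_N^{1+s}}\Big)dt\le C\int u(T)^{1+\alpha}+CTM^{\beta+1}. \tag{6.1}$$
In particular, by (1.5), $u_\varepsilon$ is bounded in $L^{1+\Theta}(\Omega_T)$.

### One step

Fix $T>0$. Let $X\in C^1([0,T];\Omega)$ be a path such that the balls $B_r(X(t))$ stay at distance at least $\delta$ from $\partial\Omega$. **If $n>1$, we require $X$ to be constant.** Put $\pi(t)=\pi_{r,X(t)}[u(t)]$, and define the height and the drift by
$$\mathsf H(r,X)=\max\Big\{r^{-d}\sup_{t\le T}\int_{B_r(X(t))}u(t),\ \Big(r^{-d}\limsup_{\varepsilon\to0}\int_0^TQ_{B_r(X(t))}(u_\varepsilon(t))\,dt\Big)^{\frac1{1+\alpha}}\Big\},$$
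$$\mathsf V(r,X)=\sup_{t\le T}\ \sup_{B_{r/2}(X(t))}\big(|\nabla\pi+\dot X|+r|D^2\pi|\big).$$

**Lemma 6.1.** *Let $h>0$. Suppose that $\mathsf H(r,X)\le h$, that $\lambda:=Th^nr^{-\sigma}\le1$, and that*
$$\mathsf E:=\lambda^{1-\theta}+\lambda^{1-\theta_0}\,\frac{r^{1+2s}\,\mathsf V(r,X)}h+\frac1{hr^d}\int_{B_r(X(0))}u_0\le1 .$$
*Then $\mathsf H(r/8,X)\le C\,\mathsf E\,h$.*

*Proof.* Let $\phi(x,t)=\zeta^{\beta+1}(\frac{x-X(t)}r)$, with $\zeta$ as in Lemma 5.1 and $\zeta\le1$. On its support,
$$\mu_\varepsilon=(-\Delta)^sU_\varepsilon+\pi_\varepsilon+\omega(u_\varepsilon),\qquad U_\varepsilon=\xi_{r,X}u_\varepsilon,\qquad\pi_\varepsilon=\pi_{r,X}[u_\varepsilon].$$
By (4.4) and (5.5), $\pi_\varepsilon\to\pi$ in $C^2$, uniformly in $t$.

*Step 1: the potential disappears.* We show that $\iint_{\Omega_t}u_\varepsilon^m\nabla\phi\cdot\nabla\omega(u_\varepsilon)\to0$ for $m\in\{\beta,n\}$. Write $u_\varepsilon^m=\varepsilon^m+(u_\varepsilon^m-\varepsilon^m)$.

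For the first part, use $\omega(u_\varepsilon)=\mu_\varepsilon-A^su_\varepsilon$ and $|\nabla\mu_\varepsilon|\le\varepsilon^{-n/2}|g_\varepsilon|$. Since $\int\nabla\phi\cdot\nabla A^su_\varepsilon=\int u_\varepsilon A^{1+s}\phi$ is bounded, this part is $O(\varepsilon^{m-n/2})$. It tends to zero because $m>n/2$.

The second part equals $-\iint\Psi(u_\varepsilon)\Delta\phi$, where
$$\Psi(z)=\int_\varepsilon^z(y^m-\varepsilon^m)\omega'(y)\,dy\le C\varepsilon(z^m+z^{m+1}).$$
It tends to zero because $m+1<1+\Theta$.

*Step 2: local mass and entropy.* Test (4.1) at each time with $\phi$, and integrate in time. By (4.4),
$$\Big[\int\phi u\Big]_0^t=-\iint_{\Omega_t} u_\varepsilon^n\nabla\phi\cdot\nabla(-\Delta)^sU_\varepsilon-\iint_{\Omega_t} u_\varepsilon^n\nabla\phi\cdot(\nabla\pi_\varepsilon+\dot X)+o(1). \tag{6.2}$$
Next test with $\phi\mathcal H'(u_\varepsilon)$, and note that
$$u^n\nabla(\phi\mathcal H'(u))=\tfrac1\beta\phi\nabla u^\beta+\tfrac1\alpha u^\beta\nabla\phi .$$
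Use the convexity of $\mathcal H$, drop the term $\phi\nabla u_\varepsilon^\beta\cdot\nabla\omega(u_\varepsilon)\ge0$, and integrate $\phi\nabla u_\varepsilon^\beta\cdot\nabla\pi_\varepsilon$ by parts. This gives
$$\begin{aligned}\Big[\int\phi\mathcal H(u)\Big]_0^T&+\frac1\beta\iint\phi\nabla u_\varepsilon^\beta\cdot\nabla(-\Delta)^sU_\varepsilon\le-\frac1\alpha\iint u_\varepsilon^\beta\nabla\phi\cdot\nabla(-\Delta)^sU_\varepsilon\\&+\frac1\beta\iint\phi u_\varepsilon^\beta\Delta\pi_\varepsilon-\frac n{\alpha\beta}\iint u_\varepsilon^\beta\nabla\phi\cdot(\nabla\pi_\varepsilon+\dot X)+o(1).\end{aligned} \tag{6.3}$$
The terms with $\dot X$ come from $\partial_t\phi=-\dot X\cdot\nabla\phi$. They vanish if $n>1$. If $n=1$ they have the stated form, because then $\mathcal H(z)=z^\beta/(\alpha\beta)$.

*Step 3: scaling.* Put $\tilde u_\varepsilon(y,t)=h^{-1}u_\varepsilon(X(Tt)+ry,Tt)$, define $\tilde u$ in the same way, and let $\tilde Q_\varepsilon=Q_{B_1}(\tilde u_\varepsilon)$. The hypothesis $\mathsf H\le h$ and (4.4) give $\int_{B_1}\tilde u_\varepsilon\le2$ for small $\varepsilon$, and
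$$\limsup_{\varepsilon\to0}\int_0^1(1+\tilde Q_\varepsilon)\,dt\le2/\lambda .$$
Divide (6.2) by $hr^d$ and (6.3) by $h^{1+\alpha}r^d$. By (5.1) and Lemma 5.1, both right sides, and the error term in (5.3), are bounded in the limit by
$$C\lambda\limsup_{\varepsilon\to0}\int_0^1\Big[(1+\tilde Q_\varepsilon)^\theta+\frac{r^{1+2s}\mathsf V}h(1+\tilde Q_\varepsilon)^{\theta_0}\Big]dt .$$
By Jensen's inequality this is at most $C\mathsf E$.

In (6.2), take $\zeta=1$ on $B_{1/4}$. This gives
$$\sup_{t\le1}\int_{B_{1/4}}\tilde u(t)\le C\mathsf E .$$
In (6.3), take $\zeta=1$ on $B_{1/8}$ with support in $B_{1/4}$. Since $\mathcal H(u_0)\le0$, (5.3) and Hölder's inequality give
$$\lambda\limsup_{\varepsilon\to0}\int_0^1Q_{B_{1/8}}(\tilde u_\varepsilon)\,dt\le C\int_{B_{1/4}}\tilde u(1)^{1+\alpha}+C\mathsf E\le C\mathsf E^{1+\alpha}.$$
Scaling back proves the lemma. ∎

### Iteration

Choose $\kappa$ as follows.

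- If $n>\frac{2+2s}{1+2s}$, let $\kappa=\sigma/n$. Then $\kappa<1+2s$.
- If $1<n\le\frac{2+2s}{1+2s}$, take $\kappa>\sigma$ so large that $(n\kappa-\sigma)(1-\theta_0)\ge\kappa-1-2s$. This is possible because $\Theta>n$ implies $n(1-\theta_0)>1$.
- If $n=1$, let $\kappa=\sigma+1$.

The next result is local and does not require $u_0$ to have compact support.

**Proposition 6.2.** *There is $c_0>0$ with the following property. Let $\operatorname{dist}(x_0,\partial\Omega)\ge2\delta$ and $0<R\le\delta$. Assume either that $u_0=0$ on $B_{2R}(x_0)$, or that $n>1$ and*
$$\int_{B_r(x_0)}u_0\le M(r/R)^{d+\kappa}\qquad\text{for all }r\le R .$$
*If $0<T\le c_0M^{-n}R^{nd+\sigma}$, then $\liminf_{r\to0}r^{-d}\int_{B_r(x_0)}u(T)=0$.*

*Proof.* Let $N\ge1$ be a large constant, and put
$$r_k=16^{-k}\delta,\qquad\rho_k=r_k/R,\qquad h_*=NMR^{-d},\qquad h_k=h_*\min(\rho_k^{-d},\rho_k^\kappa).$$
Let $\lambda_*=Th_*^nR^{-\sigma}$, so that $\lambda_*\le c_0N^n$. Then $h_{k+1}\ge16^{-\kappa}h_k$ and
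$$\lambda_k:=Th_k^nr_k^{-\sigma}=\lambda_*\min(\rho_k^{-nd-\sigma},\rho_k^{n\kappa-\sigma})\le\lambda_* .$$
The constants $C$ below do not depend on $N$, $c_0$ or $k$. We will fix $N$ first, and then $c_0\le1$ so that $\lambda_*$ is small.

We construct paths $X_k$ with $X_k(T)=x_0$ such that
$$\mathsf H(r_k,X_k)\le h_k,\qquad\text{and}\qquad|X_k-X_{k-1}|\le r_k\ \text{ if }k\ge1. \tag{6.4}$$
Since $h_k\to0$, this proves the proposition.

Take $X_0\equiv x_0$. As $TM^n\le\delta^{nd+\sigma}$, (6.1) gives $\mathsf H(r_0,X_0)\le CM$. This is at most $h_0=NM\delta^{-d}$ if $N$ is large.

Assume (6.4) up to the index $k$. Write $\pi_i=\pi_{r_i,X_i}[u]$ and $\mathsf V_k=\mathsf V(r_k,X_k)$. The balls are nested: $B_{r_i}(X_i)\subset B_{r_{i-1}/8}(X_{i-1})$. Splitting the integral in (5.5) along these balls gives
$$|\nabla^j\pi_k|\le C\sum_{i\le k}h_ir_i^{-2s-j}\qquad\text{on }B_{r_k/2}(X_k),\quad j=1,2. \tag{6.5}$$
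We claim that
$$D_k:=\lambda_k^{1-\theta_0}\,r_k^{1+2s}\,\mathsf V_k/h_k\le C\lambda_*^{1-\theta_0}. \tag{6.6}$$

*Case $n>1$.* All paths, including $X_{k+1}$, are taken equal to $x_0$. By (6.5), $\mathsf V_k\le C\sum_{i\le k}h_ir_i^{-1-2s}$.

If $\kappa<1+2s$ or $\rho_k\ge1$, the terms of this sum grow geometrically. The sum is then comparable to its last term, and (6.6) follows. Otherwise $\kappa>\sigma$, so the sum is at most $Ch_*R^{-1-2s}$, and
$$D_k\le C\lambda_*^{1-\theta_0}\rho_k^{(n\kappa-\sigma)(1-\theta_0)-\kappa+1+2s}\le C\lambda_*^{1-\theta_0}$$
by the choice of $\kappa$.

*Case $n=1$.* The paths are defined recursively by
$$\dot X_{k+1}(t)=-\nabla\pi_k(X_k(t),t),\qquad X_{k+1}(T)=x_0 .$$
The right side is continuous in $t$ by (5.5). Here $\theta_0=0$ and $D_k=T\mathsf V_k/r_k$. Since $\kappa>\sigma$, (6.5) gives, for all $i\le k$,
$$T|\nabla\pi_i|\le C\lambda_*R,\qquad T|D^2\pi_i|\le C\lambda_*\qquad\text{on }B_{r_i/2}(X_i). \tag{6.7}$$
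As $R\le r_0$, this proves (6.6) for $k=0$. For $k\ge1$ and $x\in B_{r_k/2}(X_k)$, (5.5) and (6.7) give
$$|\nabla\pi_k(x)+\dot X_k|\le|\nabla(\pi_k-\pi_{k-1})(x)|+|\nabla\pi_{k-1}(x)-\nabla\pi_{k-1}(X_{k-1})|\le C\frac{h_{k-1}}{r_k^{1+2s}}+C\frac{\lambda_*r_k}T\le C\frac{\lambda_*r_k}T .$$
So (6.6) holds.

Moreover $|\dot X_{k+1}-\dot X_k|\le\mathsf V_k$. For small $\lambda_*$ it follows that $|X_{k+1}-X_k|\le C\lambda_*r_k\le r_{k+1}$. Also $|X_k(0)-x_0|\le C\lambda_*R\le R$, by (6.7).

*Closing the induction.* In both cases,
$$\frac1{h_kr_k^d}\int_{B_{r_k}(X_k(0))}u_0\le\frac1N .$$
For $r_k\ge R$ this holds because $h_kr_k^d=NM$. For $r_k<R$ it follows from the hypothesis on $u_0$. Since $B_{r_{k+1}}(X_{k+1})\subset B_{r_k/8}(X_k)$, Lemma 6.1 yields
$$\mathsf H(r_{k+1},X_{k+1})\le C\,\mathsf H(r_k/8,X_k)\le C\big(\lambda_*^{1-\theta}+\lambda_*^{1-\theta_0}+N^{-1}\big)h_k .$$
For $N$ large and then $c_0$ small, the right side is at most $16^{-\kappa}h_k\le h_{k+1}$. This proves (6.4) for $k+1$. ∎

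### Conclusion

Take $\delta=\frac14\operatorname{dist}(\Sigma,\partial\Omega)$.

**(a)** Let $T\le cM^{-n}$, with $c$ so small that $R:=(M^nT/c_0)^{1/(nd+\sigma)}\le\delta/2$. Proposition 6.2 applies at every point of the shell $\{2R<\operatorname{dist}(x,\Sigma)<2\delta\}$ and every time $t\le T$. By Lebesgue's differentiation theorem, $u(t)=0$ a.e. in the shell for all $t\le T$.

Choose a smooth $\phi\ge0$ that vanishes on $\Sigma$, equals $1$ where $\operatorname{dist}(x,\Sigma)\ge2\delta$, and has gradient supported in the shell. The flux $u^{n/2}g$ vanishes in the shell. So condition 1 of the definition gives $\int\phi\,u(t)=\int\phi\,u_0=0$. Hence $u(T)=0$ a.e. where $\operatorname{dist}(x,\Sigma)>2R$.

**(b)** Let $v=\sup_{t\le T}|\{u(t)>0\}|$. By Hölder's inequality, (1.5) and (3.2), for a.e. $t\le T$,
$$M^{1+\Theta}v^{-\Theta}\le\int u^{1+\Theta}\le CM^{\sigma/d}\big\|u^{\frac{\beta+1}2}\big\|^2_{H_N^{1+s}} .$$
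Also $\int u(T)^{1+\alpha}\le M^{1+\alpha}v^{-\alpha}$. So (6.1) and lower semicontinuity give
$$TM^{\beta+1}v^{-\Theta}\le CM^{1+\alpha}v^{-\alpha}+CTM^{\beta+1}.$$
Hence either $v\ge c$, or $TM^n\le Cv^{\Theta-\alpha}=Cv^{n+\sigma/d}$.

**(c)** Let $R_1=(M/S)^{1/(d+\kappa)}$. The hypothesis with $r=\operatorname{diam}\Omega$ gives $R_1\le\operatorname{diam}\Omega$. So $R=\min(\delta,R_1)$ satisfies $R\ge cR_1$.

Proposition 6.2 applies with this $R$ at every point of $\{0<\operatorname{dist}(x,\Sigma)<2\delta\}$. Arguing as in (a), we get $\operatorname{supp}u(t)\subset\Sigma$ for $t\le T_0:=cM^{-n}R_1^{nd+\sigma}$. If $\kappa=\sigma/n$, then $T_0=cS^{-n}$. ∎
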